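\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\sphere}{\mathbb S^2}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[Stability by divided differences]{Inverse random sources in inhomogeneous media: stability by divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the recovery of the mean and the strength of a white-noise source for the three-dimensional Helmholtz equation with a known variable wave speed.
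The data are far-field statistics on a fixed frequency interval.
Qiu, Xu, and Zhao proved double-logarithmic stability for this problem by means of nontrapping resolvent bounds and analytic continuation.
We give a short proof that uses neither.
It takes divided differences of the radiated field in the frequency and compares two elementary bounds for them.
The argument also improves the modulus of continuity to a single logarithm and removes the nontrapping hypothesis.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
A deterministic source cannot be identified from the wave it radiates at one frequency, since some sources produce no field outside their support.
An interval of frequencies restores uniqueness, and one then asks how errors in the data affect the source.
The same question arises for the mean and the strength of a random source, with the first two moments of the far field as data.
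Qiu, Xu, and Zhao~\cite{QXZ} recently answered it for white-noise sources in a known acoustic medium.
The purpose of this paper is to give an elementary proof of their stability theorem, in a stronger form.

\subsection{Problem formulation}
The wave speed $c\in C^\infty(\R^3)$ is given, and
\begin{equation}\label{eq:medium}
0<c_-\le c\le c_+,\qquad c(x)=1\quad\text{for }|x|\ge R_0.
\end{equation}
No condition is placed on its rays.
Fix a compact set $D\subset B_{R_0}$; functions on $D$ are always extended by zero.
For a mean $f\in L^2(D)$, a strength $0\le\mu\in L^\infty(D)$, and real spatial white noise $\dot W$, consider
\begin{equation}\label{eq:pde}
\Delta u+k^2c^{-2}u=f+\sqrt\mu\,\dot W\quad\text{in }\R^3,\qquad k>0,
\end{equation}
with the Sommerfeld radiation condition.
Let $G(\cdot,y;k)$ be the outgoing solution of $(\Delta+k^2c^{-2})G=\delta_y$, and write
$G(\rho\theta,y;k)=\rho^{-1}e^{ik\rho}\Gamma(\theta,y;k)+O(\rho^{-2})$ for $\theta\in\sphere$.
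The mild solution of~\eqref{eq:pde} is by definition the integral of $G$ against the source, and its far-field pattern is
\begin{equation}\label{eq:U}
U(\theta,k)=\int_D\Gamma(\theta,y;k)f(y)\,dy+\int_D\Gamma(\theta,y;k)\sqrt{\mu(y)}\,dW_y.
\end{equation}
Fix an interval $I=[k_0,k_1]$ with $0<k_0<k_1$.
We wish to determine $f$ and $\mu$ from $\E U(\theta,k)$ and
\[
\CC(\theta,\eta;k,\ell)=\E\Big[\big(U(\theta,k)-\E U(\theta,k)\big)\overline{\big(U(\eta,\ell)-\E U(\eta,\ell)\big)}\Big],
\]
where $\theta,\eta\in\sphere$ and $k,\ell\in I$.

\subsection{Previous work}
For deterministic sources in a homogeneous medium, multifrequency stability was proved in~\cite{BLT,CIL}.
Acosta, Chow, Taylor, and Villamizar~\cite{ACTV} obtained uniqueness in heterogeneous media.
Li, Zhai, and Zhao~\cite{LZZ} obtained stability in such media from resolvent estimates and analytic continuation.
The mild formulation for white-noise sources is taken from Bao, Chen, and Li~\cite{BCL}.
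Stability for the strength from near-field correlations at one frequency is due to Li and Liang~\cite{LL}; see also Mickan and Hohage~\cite{MH}.

The closest work is~\cite{QXZ}, whose Theorem~3.1 gives the estimates~\eqref{eq:loglog} below for nontrapping $c$.
Its proof continues the resolvent meromorphically and uses semiclassical nontrapping estimates to bound it in a strip without poles.
Harmonic measure then carries the smallness of the data from $I$ to higher frequencies, in one variable for the mean and in two for the covariance.
Finally, a spectral representation and an estimate for compressed multiplication operators return from the data to the sources.

In this work, the scattering problem is solved only at real frequencies in $I$, and the proof of the fixed-interval theorem uses none of those steps.
The idea is easiest to see for a source $f$ that does not radiate at $N$ frequencies $\sqrt{\lambda_1},\dots,\sqrt{\lambda_N}\in I$.
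With $P=-c^2\Delta$, a divided difference of its fields gives a compactly supported function $V$ such that
\[
c^2f=(P-\lambda_1)\cdots(P-\lambda_N)V.
\]
Let $L\ge k_1$.
On the spectral subspace $\{P\le L^2\}$, each factor multiplies the norm by at most $L^2$.
On functions with support in a fixed ball, each factor multiplies a suitable weighted norm by at least $2L^2$.
So the part of $c^2f$ in $\{P\le L^2\}$ has relative size at most $2^{-N}$, up to the cost of changing norms, which does not depend on $N$.
Our proof is this argument with error terms.
The estimate for the strength then follows from the estimate for the mean.

Several ingredients come from earlier work.
Products of Helmholtz operators are used in~\cite{ACTV} to construct sources that do not radiate at finitely many frequencies; we use the converse.
Lemma~\ref{lem:near} is a form of the classical passage from far field to near field, which goes back to Isakov; see~\cite{Isakov,RS}.
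Lemma~\ref{lem:carleman} is the standard Carleman inequality with a linear weight, familiar from the Calder\'on problem; see, for example,~\cite{Salo}.
Identity~\eqref{eq:slice} and Lemma~\ref{lem:weight} are from~\cite[Section~4]{QXZ}, where they serve for reconstruction rather than stability.
We prove all of these facts here.
Polynomial interpolation in the frequency also appears in~\cite{QXZZ}, where it is applied to the Fourier--Laplace transform of the source for a diffusion equation with constant coefficients.

Section~\ref{sec:direct} collects what we need about the forward problem.
Section~\ref{sec:stability} states and proves the stability estimates, and Section~\ref{sec:conclusion} contains closing remarks.

\section{Forward problem and near-field estimate}\label{sec:direct}
\subsection{Outgoing solutions and far-field statistics}
Let $\HH=L^2(\R^3,c^{-2}dx)$.
Norms and inner products without a subscript are those of $\HH$.
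The operator $P=-c^2\Delta$ with domain $H^2(\R^3)$ is self-adjoint and nonnegative on $\HH$, and $\|P^{1/2}v\|=\|\nabla v\|_{L^2}$.
Put $\Pi_L=\mathbf 1_{[0,L^2]}(P)$.
To a source $f$ we associate $g=c^2f$, so that $\|g\|=\|cf\|_{L^2}\asymp\|f\|_{L^2}$.

We use three textbook facts about scattering at a fixed frequency $k>0$; see~\cite[Chapters~2 and~8]{CK}.
Write $q=c^{-2}-1$ and $\Phi_k(x)=e^{ik|x|}/(4\pi|x|)$.
\begin{enumerate}
\item[(F1)] The Lippmann--Schwinger operator $u\mapsto u-k^2\Phi_k*(qu)$ is invertible on $L^2(B_{R_0})$.
For compactly supported $f\in L^2$, the equation $(\Delta+k^2c^{-2})u=f$ therefore has a unique outgoing solution $u_f(\cdot,k)\in H^2_{\rm loc}$.
It satisfies $u_f=\Phi_k*(k^2qu_f-f)$ and has the far field
$u_f^\infty(\theta,k)=\int\Gamma(\theta,y;k)f(y)\,dy$.
\item[(F2)] The function $y\mapsto-4\pi\Gamma(\theta,y;k)$ is the total field of the incident wave $e^{-ik\theta\cdot y}$.
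In particular, $\Gamma$ is smooth in $(\theta,y)$.
\item[(F3)] Let $u$ be an outgoing solution of $(\Delta+k^2)u=0$ in $|x|>R_0$ with far field $\sum_{n\ge0}Y_n$, where $Y_n$ is a spherical harmonic of degree $n$.
Then
\[
u(\rho\theta)=k\sum_{n\ge0}i^{n+1}h_n^{(1)}(k\rho)Y_n(\theta),\qquad\rho>R_0.
\]
The spherical Hankel functions $h_n^{(1)}$ have no positive zeros, and
$h_n^{(1)}(t)=-i(2n-1)!!\,t^{-n-1}(1+O(1/n))$ as $n\to\infty$, locally uniformly in $t>0$.
\end{enumerate}
The operator in (F1) is norm continuous in $k$, so its inverse is uniformly bounded on $I$.
The formula for $u_f$ then gives
\begin{equation}\label{eq:uniform}
\sup_{|x|=2R_0}|u_f(x,k)|\le C\|g\|,\qquad k\in I,\quad f\in L^2(D).
\end{equation}
We measure the data of a deterministic source by
\[
d(f)=\sup_{k\in I}\|u_f^\infty(\cdot,k)\|_{L^2(\sphere)}.
\]

The white-noise isometry applied to~\eqref{eq:U} yields
\begin{equation}\label{eq:moments}
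\E U=u_f^\infty,\qquad
\CC(\theta,\eta;k,\ell)=\int_D\mu(y)\Gamma(\theta,y;k)\overline{\Gamma(\eta,y;\ell)}\,dy.
\end{equation}
No further probability is needed.

\subsection{From the far field to a compactly supported solution}
If the far field of $f$ is small, cutting off $u_f$ creates only a small error in the equation.
From now on, $R=7R_0$.

\begin{lemma}\label{lem:near}
There is $C_0\ge1$ with the following property.
For every $f\in L^2(D)$ and $k\in I$, there are $v\in H^2(\R^3)$ and $z\in\HH$, both supported in $B_R$, such that $(P-k^2)v=g+z$ and
\begin{equation}\label{eq:near}
\|z\|\le(C_0m)^md(f)+C_02^{-m}\|g\|\qquad\text{for every integer }m\ge1.
\end{equation}
\end{lemma}
\begin{proof}
Let $u=u_f(\cdot,k)$.
By (F3) and orthogonality,
\[
\|u(\rho\,\cdot)\|_{L^2(\sphere)}^2\asymp
\sum_{n\ge0}\Big(\frac{(2n-1)!!}{(k\rho)^n}\Big)^2\|Y_n\|_{L^2(\sphere)}^2,
\]
uniformly for $k\in I$ and $2R_0\le\rho\le7R_0$.
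At $\rho=2R_0$, the sum is at most $C\|g\|^2$ by~\eqref{eq:uniform}.
Hence, for $\rho\ge4R_0$, the terms with $n>m$ contribute at most $C4^{-m}\|g\|^2$.
The terms with $n\le m$ contribute at most $(Cm)^{2m}d(f)^2$, because $(2n-1)!!\le(2m)^n$.
Integration in $\rho$ gives
\[
\|u\|_{L^2(4R_0<|x|<7R_0)}\le(Cm)^md(f)+C2^{-m}\|g\|.
\]
The interior estimate for $\Delta u+k^2u=0$ gives a bound of the same form for $\nabla u$ on $5R_0<|x|<6R_0$.
Fix $\chi\in C_c^\infty(B_{6R_0})$ with $\chi=1$ on $B_{5R_0}$.
Then $v=-\chi u$ and $z=c^2(2\nabla\chi\cdot\nabla u+u\Delta\chi)$ have the required properties.
\end{proof}

\section{Inverse source stability}\label{sec:stability}
We compare two sources $(f_j,\mu_j)$, $j=1,2$, supported in $D$, with far-field statistics $\E U_j$ and $\CC_j$.
The a priori assumptions are those of~\cite{QXZ}: for some $r>0$, $s>3/2$, and $Q,M>0$,
\begin{equation}\label{eq:prior}
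\|(1+P)^{r/2}(c^2f_j)\|\le Q,\qquad\|\mu_j\|_{H^s(\R^3)}\le M.
\end{equation}
The discrepancies are also measured as in that paper:
\begin{equation}\label{eq:data}
\sup_{k\in I}k\|\E U_1(\cdot,k)-\E U_2(\cdot,k)\|_{L^2(\sphere)}\le Q\delta_f,\qquad
\sup_{\sphere\times\sphere\times I\times I}|\CC_1-\CC_2|\le M\delta_\mu.
\end{equation}
Fix $0<\sigma<1/2$ and $0<\gamma<\min(1,s-3/2)$.
The main result is the following.

\begin{theorem}\label{thm:fixed}
Assume~\eqref{eq:medium}, \eqref{eq:prior}, and~\eqref{eq:data}.
There are $C>0$ and $\delta_0\in(0,e^{-e})$, depending only on $c,R_0,D,I,r,s,\sigma$, such that
\begin{align}
\|f_1-f_2\|_{L^2}&\le CQ\,|\ln\delta_f|^{-\sigma r}&&\text{if }0<\delta_f\le\delta_0,\label{eq:fixedf}\\
\|\mu_1-\mu_2\|_{L^\infty}&\le CM\,|\ln\delta_\mu|^{-\sigma(s-3/2)}&&\text{if }0<\delta_\mu\le\delta_0.\label{eq:fixedmu}
\end{align}
\end{theorem}

Take $\sigma=1/3$ and use $\ln t\le3t^{1/3}$.
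In the same ranges of $\delta_f$ and $\delta_\mu$, the theorem gives
\begin{equation}\label{eq:loglog}
\|f_1-f_2\|_{L^2}^2\le CQ^2(\ln|\ln\delta_f|)^{-2r},\qquad
\|\mu_1-\mu_2\|_{L^\infty}\le CM(\ln|\ln\delta_\mu|)^{-\gamma}.
\end{equation}
When the data coincide on $I$, we may let $\delta_f,\delta_\mu\to0$ and conclude that $f_1=f_2$ and $\mu_1=\mu_2$.
Thus Theorem~\ref{thm:fixed} contains all of~\cite[Theorem~3.1]{QXZ}.

For completeness, we also treat the companion result~\cite[Theorem~3.2]{QXZ}, in which data on a whole band $(0,K)$ are available.
Put
\[
D_K^2=\int_0^Kk^2\|\E U_1(\cdot,k)-\E U_2(\cdot,k)\|_{L^2(\sphere)}^2\,dk.
\]
Let $\varepsilon_K$ be the norm of the integral operator on $L^2(B_K)$ whose kernel at $(k\theta,\ell\eta)$ is $\frac2\pi(\CC_1-\CC_2)(\theta,\eta;k,\ell)$.

\begin{theorem}\label{thm:increasing}
In the setting of Theorem~\ref{thm:fixed}, let $0<\delta_f,\delta_\mu\le\delta_0$ and $K\ge1$.
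Then
\begin{align*}
\|f_1-f_2\|_{L^2}^2&\le C\big(D_K^2+Q^2\max(K,|\ln\delta_f|^\sigma)^{-2r}\big),\\
\|\mu_1-\mu_2\|_{L^\infty}&\le C\big(\varepsilon_K+M\max(K,|\ln\delta_\mu|^\sigma)^{-\gamma}\big),
\end{align*}
where $C$ may also depend on $\gamma$, but not on $K$.
\end{theorem}

Theorem~\ref{thm:fixed} is proved in Sections~\ref{sec:mean} and~\ref{sec:strength}.
Section~\ref{sec:band} is needed only for Theorem~\ref{thm:increasing}.

\subsection{Stability of the source mean}\label{sec:mean}
We begin with the lower bound for $P-\lambda$ on compactly supported functions.
Given $L>0$, set
\[
\tau=3RL^2/c_-^2,\qquad\|v\|_\tau=\|e^{\tau x_1}v\|.
\]
For functions supported in $B_R$, the norms $\|\cdot\|_\tau$ and $\|\cdot\|$ differ by a factor of at most $e^{R\tau}$.

\begin{lemma}\label{lem:carleman}
If $v\in H^2(\R^3)$ is supported in $B_R$ and $0\le\lambda\le L^2$, then
\[
\|(P-\lambda)v\|_\tau\ge2L^2\|v\|_\tau.
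\]
\end{lemma}
\begin{proof}
Let $w=e^{\tau x_1}v$.
Then $e^{\tau x_1}\Delta v=(\Delta+\tau^2-2\tau\partial_1)w$, and the symbol of this operator has imaginary part $-2\tau\xi_1$.
By Plancherel's theorem, $\|e^{\tau x_1}\Delta v\|_{L^2}\ge2\tau\|\partial_1w\|_{L^2}$.
Also,
\[
\|w\|_{L^2}^2=-2\re\int x_1\overline w\,\partial_1w\,dx\le2R\|w\|_{L^2}\|\partial_1w\|_{L^2}.
\]
Therefore
\[
\|Pv\|_\tau\ge c_-\|e^{\tau x_1}\Delta v\|_{L^2}
\ge\frac{c_-\tau}{R}\|w\|_{L^2}\ge\frac{c_-^2\tau}{R}\|v\|_\tau=3L^2\|v\|_\tau.
\]
The triangle inequality finishes the proof.
\end{proof}

The next proposition is the central step.

\begin{proposition}\label{prop:low}
There is $C>0$ such that, for all $f\in L^2(D)$ and $L\ge\max(2,k_1)$,
\begin{equation}\label{eq:low}
\|\Pi_Lg\|\le\tfrac12\|g\|+e^{C(L\ln L)^2}d(f).
\end{equation}
\end{proposition}
\begin{proof}
Let $N$ be the least integer with $2^N\ge4e^{2R\tau}$, and put
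\[
h=(k_1^2-k_0^2)/N,\qquad\lambda_n=k_0^2+nh\quad(1\le n\le N).
\]
Then $\sqrt{\lambda_n}\in I$ and $\lambda_n\le L^2$.
Lemma~\ref{lem:near} provides $v_n$ and $z_n$, supported in $B_R$, with $(P-\lambda_n)v_n=g+z_n$.
Let $\zeta=\max_n\|z_n\|$.

For $1\le j\le N$, form the divided differences
\[
V_j=\sum_{n=1}^ja_{nj}v_n,\qquad Z_j=\sum_{n=1}^ja_{nj}z_n,\qquad
a_{nj}=\frac{(-1)^{j-n}}{h^{j-1}(n-1)!\,(j-n)!},
\]
and set $V_0=g$.
We have $(\lambda_n-\lambda_j)a_{nj}=a_{n,j-1}$ for $n<j$.
By the binomial theorem, $\sum_na_{nj}$ equals $1$ for $j=1$ and $0$ for $j\ge2$.
Summing the identities $(P-\lambda_j)v_n=g+z_n+(\lambda_n-\lambda_j)v_n$ with weights $a_{nj}$ therefore gives
\begin{equation}\label{eq:chain}
(P-\lambda_j)V_j=V_{j-1}+Z_j,\qquad1\le j\le N.
\end{equation}
The binomial theorem also gives $\sum_n|a_{nj}|=(2/h)^{j-1}/(j-1)!$, so
\begin{equation}\label{eq:S}
S:=\sum_{j=1}^NL^{2j-2}\|Z_j\|\le L^{2N}e^{2/h}\zeta.
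\end{equation}

We use~\eqref{eq:chain} in both directions.
Since $P-\lambda_j$ commutes with $\Pi_L$ and has norm at most $L^2$ on its range,
$\|\Pi_LV_{j-1}\|\le L^2\|\Pi_LV_j\|+\|Z_j\|$.
Iteration yields
\begin{equation}\label{eq:up}
\|\Pi_Lg\|\le L^{2N}\|V_N\|+S.
\end{equation}
On the other hand, Lemma~\ref{lem:carleman} gives
\[
L^{2j}\|V_j\|_\tau\le\tfrac12L^{2j-2}\|V_{j-1}\|_\tau+\tfrac12L^{2j-2}\|Z_j\|_\tau.
\]
We iterate this inequality and then remove the weight on both sides, obtaining
\begin{equation}\label{eq:down}
L^{2N}\|V_N\|\le e^{2R\tau}\big(2^{-N}\|g\|+S\big)\le\tfrac14\|g\|+e^{2R\tau}S.
\end{equation}

Each of $\tau$, $N$, and $1/h$ is at most $CL^2$.
Hence~\eqref{eq:S}--\eqref{eq:down} imply
\[
\|\Pi_Lg\|\le\tfrac14\|g\|+e^{C_1L^2\ln L}\zeta
\]
for a constant $C_1>0$.
Bound $\zeta$ by~\eqref{eq:near}, where $m$ is the least integer with $2^m\ge4C_0e^{C_1L^2\ln L}$.
The second term in~\eqref{eq:near} then contributes at most $\frac14\|g\|$.
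Since $m\le CL^2\ln L$, the first contributes at most $e^{C(L\ln L)^2}d(f)$.
\end{proof}

\begin{corollary}\label{cor:det}
For each $t>0$ there is $\delta_0\in(0,e^{-e})$ with the following property.
If $f\in L^2(D)$, $B>0$, and $0<\delta\le\delta_0$ satisfy $\|(1+P)^{t/2}g\|\le B$ and $d(f)\le B\delta$, then
\[
\|g\|\le4B\,|\ln\delta|^{-\sigma t}.
\]
\end{corollary}
\begin{proof}
Take $L=|\ln\delta|^\sigma$.
Since $\sigma<1/2$, we have $(L\ln L)^2=o(|\ln\delta|)$ as $\delta\to0$.
For small $\delta_0$, it follows that $L\ge\max(2,k_1)$ and $e^{C(L\ln L)^2}\delta\le\delta^{1/2}\le L^{-t}$.
The spectral theorem gives $\|(1-\Pi_L)g\|\le BL^{-t}$.
Adding~\eqref{eq:low}, we find $\|g\|\le\frac12\|g\|+2BL^{-t}$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:fixedf}]
By~\eqref{eq:moments}, the source $f=f_1-f_2$ has the far field $\E U_1-\E U_2$.
Apply Corollary~\ref{cor:det} with $t=r$, $\delta=\delta_f$, and $B=\max(2,1/k_0)\,Q$.
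\end{proof}

\subsection{Stability of the random source strength}\label{sec:strength}
Let $\nu=\mu_1-\mu_2$.
By~\eqref{eq:moments}, the covariance discrepancy is a family of deterministic far fields:
\begin{equation}\label{eq:slice}
(\CC_1-\CC_2)(\theta,\eta;k,k_0)=u_{F_\eta}^\infty(\theta,k),\qquad
F_\eta=\nu\,\overline{\Gamma(\eta,\cdot\,;k_0)}.
\end{equation}
The following lemma lets us pass from the sources $F_\eta$ back to $\nu$.

\begin{lemma}\label{lem:weight}
The function $y\mapsto\int_{\sphere}|\Gamma(\eta,y;k_0)|^2\,d\eta$ has a positive minimum on $D$.
\end{lemma}
\begin{proof}
The function is continuous by (F2).
Suppose that it vanishes at $y\in D$.
By (F3), $G(\cdot,y;k_0)$ is zero in $|x|>R_0$.
A solution of $(\Delta+k_0^2c^{-2})u=0$ in a connected open set is zero if it vanishes on a nonempty open subset~\cite[Section~8.3]{CK}.
Thus the locally integrable function $G(\cdot,y;k_0)$ is zero on $\R^3\setminus\{y\}$.
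This is incompatible with $(\Delta+k_0^2c^{-2})G=\delta_y$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:fixedmu}]
We have $\|(1+P)^{s/2}v\|\le C\|v\|_{H^s}$.
Indeed, for even integers $s\ge0$, the operator $(1+P)^{s/2}$ is a differential operator of order $s$ with bounded coefficients, and interpolation gives the other values of $s$.
By (F2) and~\eqref{eq:prior}, it follows that $\|(1+P)^{s/2}(c^2F_\eta)\|\le CM$, uniformly in $\eta$.
By~\eqref{eq:data} and~\eqref{eq:slice}, $d(F_\eta)\le\sqrt{4\pi}\,M\delta_\mu$.

Put $L=|\ln\delta_\mu|^\sigma$.
Corollary~\ref{cor:det} with $t=s$ gives $\|F_\eta\|_{L^2}\le CML^{-s}$.
Squaring, integrating in $\eta$, and using Lemma~\ref{lem:weight}, we obtain $\|\nu\|_{L^2}\le CML^{-s}$.
Finally, split the Fourier inversion integral for $\nu$ at $|\xi|=L$ and apply the Cauchy--Schwarz inequality to each part:
\[
\|\nu\|_{L^\infty}\le C\big(L^{3/2}\|\nu\|_{L^2}+L^{3/2-s}\|\nu\|_{H^s}\big)\le CML^{3/2-s}.
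\]
This proves~\eqref{eq:fixedmu}, and with it Theorem~\ref{thm:fixed}.
\end{proof}

\subsection{Dependence on the bandwidth}\label{sec:band}
The quantities $D_K$ and $\varepsilon_K$ are naturally expressed through the spectral measure of $P$.
Here we follow the method of~\cite{QXZ}, with an absorption argument that shortens the localization step.

\begin{proof}[Proof of Theorem~\ref{thm:increasing}]
In view of Theorem~\ref{thm:fixed}, it suffices to show that
\begin{equation}\label{eq:band}
\|f_1-f_2\|_{L^2}^2\le C(D_K^2+Q^2K^{-2r}),\qquad
\|\nu\|_{L^\infty}\le C(\varepsilon_K+MK^{-\gamma}).
\end{equation}
Let $f\in L^2$ have compact support, and let $g=c^2f$.
The operator in (F1) is norm continuous for complex $k$ as well.
Hence $(P-k^2-i\epsilon)^{-1}g\to-u_f(\cdot,k)$ in $L^2_{\rm loc}$ as $\epsilon\downarrow0$, locally uniformly in $k>0$.
Green's formula on large balls gives $\im\langle-u_f,g\rangle=k\|u_f^\infty(\cdot,k)\|_{L^2(\sphere)}^2$, with the inner product linear in its first argument.
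Since $\ker P=\{0\}$, Stone's formula yields
\begin{equation}\label{eq:stone}
\|\Pi_Kg\|^2=\frac2\pi\int_0^Kk^2\|u_f^\infty(\cdot,k)\|_{L^2(\sphere)}^2\,dk.
\end{equation}
For $f=f_1-f_2$, we also have $\|(1-\Pi_K)g\|\le2QK^{-r}$.
This proves the first bound in~\eqref{eq:band}.

By~\eqref{eq:stone}, the formula $(Tg)(k\theta)=\sqrt{2/\pi}\,u_f^\infty(\theta,k)$ extends to a contraction $T:\HH\to L^2(B_K)$ with $T^*T=\Pi_K$.
Its kernel $\sqrt{2/\pi}\,\Gamma$ is bounded for $y\in D$ and $0<k\le K$, because the operator in (F1) tends to the identity as $k\to0$.
Let $a=c^2\nu$, regarded as a multiplication operator.
By~\eqref{eq:moments}, $TaT^*$ is the operator that defines $\varepsilon_K$.
Consequently, $\Pi_Ka\Pi_K=T^*(TaT^*)T$ has norm at most $\varepsilon_K$.

Sobolev embedding gives $\|a\|_{C^{0,\gamma}}\le CM$.
Let $x_0$ be a maximum point of $|a|$.
For any $\rho>0$, a rescaled bump function provides $v$ supported in $\{|x-x_0|\le\rho\}$ with $\|v\|=1$ and $\|\nabla v\|_{L^2}\le C_2/\rho$.
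Choose $\rho=4C_2/K$.
Then $\|(1-\Pi_K)v\|\le K^{-1}\|P^{1/2}v\|\le1/4$, and so
\[
\|a\|_{L^\infty}\le|\langle av,v\rangle|+CM\rho^\gamma
\le|\langle a\Pi_Kv,\Pi_Kv\rangle|+\tfrac12\|a\|_{L^\infty}+CMK^{-\gamma}.
\]
The first term on the right is at most $\varepsilon_K$.
Absorbing the second term proves the remaining bound in~\eqref{eq:band}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Both fixed-interval stability estimates follow from one deterministic inequality, Proposition~\ref{prop:low}, which comes from using the recursion~\eqref{eq:chain} in two directions.
High frequencies enter only through the spectral theorem and the a priori bounds, and this is why the rays of the medium play no role.
The resulting estimates are logarithmic rather than double-logarithmic.
The restriction $\sigma<1/2$ reflects the choice $\tau\asymp L^2$ in Lemma~\ref{lem:carleman}, and we do not claim that it is optimal.

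\begin{thebibliography}{99}
\bibitem{ACTV} S. Acosta, S. Chow, J. Taylor, and V. Villamizar,
\emph{On the multi-frequency inverse source problem in heterogeneous media},
Inverse Problems 28 (2012), 075013; arXiv:1312.7395.

\bibitem{BCL} G. Bao, C. Chen, and P. Li,
\emph{Inverse random source scattering problems in several dimensions},
SIAM/ASA J. Uncertain. Quantif. 4 (2016), 1263--1287.

\bibitem{BLT} G. Bao, J. Lin, and F. Triki,
\emph{A multi-frequency inverse source problem},
J. Differential Equations 249 (2010), 3443--3465.

\bibitem{CIL} J. Cheng, V. Isakov, and S. Lu,
\emph{Increasing stability in the inverse source problem with many frequencies},
J. Differential Equations 260 (2016), 4786--4804.

\bibitem{CK} D. Colton and R. Kress,
\emph{Inverse Acoustic and Electromagnetic Scattering Theory},
4th ed., Springer, Cham, 2019.

\bibitem{Isakov} V. Isakov,
\emph{Increasing stability for near field from the scattering amplitude},
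arXiv:1312.7596.

\bibitem{LL} P. Li and Y. Liang,
\emph{Stability for inverse source problems of the stochastic Helmholtz equation with a white noise},
arXiv:2307.06544.

\bibitem{LZZ} P. Li, J. Zhai, and Y. Zhao,
\emph{Stability for the acoustic inverse source problem in inhomogeneous media},
SIAM J. Appl. Math. 80 (2020), 2547--2559.

\bibitem{MH} P. Mickan and T. Hohage,
\emph{H\"older-logarithmic stability and convergence rates for an inverse random source problem},
arXiv:2602.20822.

\bibitem{QXZ} D. Qiu, X. Xu, and Y. Zhao,
\emph{Stochastic inverse source problem in inhomogeneous media: far-field statistics},
arXiv:2611.18070.

\bibitem{QXZZ} D. Qiu, X. Xu, R. Zhao, and Y. Zhao,
\emph{Stability for a multi-frequency inverse source problem in diffusion-based tomography},
arXiv:2611.22501.

\bibitem{RS} L. Rondi and M. Sini,
\emph{Stable determination of a scattered wave from its far-field pattern: the high frequency asymptotics},
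arXiv:1401.4081.

\bibitem{Salo} M. Salo,
\emph{The Calder\'on problem on Riemannian manifolds},
in Inverse Problems and Applications: Inside Out II, MSRI Publ. 60, Cambridge University Press, 2012.
\end{thebibliography}
\end{document}
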